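\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exh}{Exh}

\begin{document}
\title[Rank-1 transformations with the same spectrum]{Isomorphism for rank-1 transformations with the same spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the isomorphism problem for generic measure-preserving transformations stays hard after the spectrum has been fixed. For a generic $T$ and any analytic P-ideal $\mathcal I$, we construct a continuous family $(T_x : x\subseteq\N)$ of rank-1 transformations, containing $T$ and all spectrally isomorphic to $T$, in which $T_x$ is isomorphic to $T_y$ exactly when $x\triangle y\in\mathcal I$. It follows that equality modulo an analytic ideal is Borel reducible to isomorphism of rank-1 transformations as soon as it is Borel reducible to the orbit equivalence relation of any Polish group action. The members of each family also have isomorphic centralizers.
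\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two questions about generic transformations}

Let $Y$ be the unit interval with Lebesgue measure. Its invertible measure-preserving transformations form a Polish group $\Aut(Y)$ in the weak topology, and a property is called \emph{generic} if it holds on a comeager subset of this group. Being rank-1 is such a property. This paper is concerned with how hard it is to classify generic transformations, and with how much of that work is done by the classical invariants.

\subsubsection{The isomorphism problem}

Following work of Hjorth \cite{Hjorth1}, Foreman and Weiss \cite{FW} proved that countable structures cannot serve as complete invariants for isomorphism on any comeager subset of $\Aut(Y)$. Foreman, Rudolph and Weiss \cite{FRW} proved that isomorphism of ergodic transformations is not Borel, and also that it becomes Borel on the rank-1 transformations. The rank-1 problem is thus strictly easier than the general one, and one wants to know how much easier.

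Gao and Hill \cite{GaoHill} were motivated by this question, and they solved its topological analogue. Conjugacy of symbolic rank-1 systems has the same complexity as $E_0$, equality of subsets of $\N$ modulo finite sets. Li and Peng \cite{LiPeng} have recently obtained the same answer for minimal subshifts of finite topological rank. One might expect the measure-theoretic answer to be only a little worse, with ``finitely many mismatches'' replaced by ``summable mismatches.'' We will see that it is far worse.

\subsubsection{The spectrum and the centralizer}

Two transformations are \emph{spectrally isomorphic} if their Koopman operators are unitarily equivalent. The transformations spectrally isomorphic to $T$ form the \emph{spectral class} of $T$. By the theorem of Halmos and von Neumann \cite{HvN}, an ergodic transformation with pure point spectrum is determined by its spectral class. It is equally determined by its centralizer, viewed as a topological group with the distinguished element $T$.

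A generic $T$ has some of the same features. Its spectrum is simple, and by King's theorem \cite{King} its centralizer is the closure of its powers. The Halmos--von Neumann theorem does not literally carry over, because a generic $T$ is not isomorphic to $T^{-1}$ (del Junco \cite{delJunco}). This leaves the second question: how much of the isomorphism problem survives inside the spectral class of a generic transformation?

\subsubsection{Analytic P-ideals}

Our answers are stated in terms of ideals on $\N=\{1,2,\ldots\}$. All ideals are assumed to contain the finite sets. An ideal $\mathcal I$ defines an equivalence relation $E_{\mathcal I}$ on the Cantor space $\mathcal P(\N)$, by
$$x\,E_{\mathcal I}\,y\iff x\triangle y\in\mathcal I.$$
It is a \emph{P-ideal} if any countably many of its members are contained, modulo finite sets, in a single member.

The relations given by analytic P-ideals form a large part of the Borel reducibility hierarchy (see \cite{Kanovei} for the examples that follow). The summable ideal gives $E_2$, which is not classifiable by countable structures. The ideal of sets of density zero gives a relation bireducible with $\R^\N/c_0$. Another P-ideal gives $E_0^\N$, which is not reducible to any $F_\sigma$ equivalence relation. Louveau and Veli\v{c}kovi\'c \cite{LV} found continuum many pairwise incomparable relations of this kind.

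\subsection{Main results}

All of these relations occur inside the spectral class of a generic transformation.

\begin{theorem}\label{thmmain}
Let $\mathcal C\subseteq\Aut(Y)$ be comeager. A generic $T\in\Aut(Y)$ has the following property. For every analytic P-ideal $\mathcal I$ there is a continuous map $x\mapsto T_x$ from $\mathcal P(\N)$ into $\mathcal C$, with $T_\emptyset=T$, such that:
\begin{enumerate}
\item[(a)] each $T_x$ is rank-1 and is spectrally isomorphic to $T$;
\item[(b)] $T_x$ is isomorphic to $T_y$ if and only if $x\triangle y\in\mathcal I$.
\end{enumerate}
\end{theorem}

In particular, on the rank-1 members of a generic spectral class, isomorphism is neither classifiable by countable structures nor reducible to an $F_\sigma$ relation. The second statement excludes every criterion of the form $\sum_n d_n(p_n(S),p_n(S'))<\infty$, where the $p_n$ are Borel maps into separable metric spaces with metrics $d_n$.

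The class of ideals in Theorem \ref{thmmain} cannot be enlarged. As far as ideals can detect, the rank-1 problem is as hard as the general isomorphism problem, and as hard as any classification problem given by a Polish group action.

\begin{theorem}\label{thmideals}
For an analytic ideal $\mathcal I$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\mathcal I$ is a P-ideal.
\item[(ii)] $E_{\mathcal I}$ is Borel reducible to isomorphism on the rank-1 members of a single spectral class.
\item[(iii)] $E_{\mathcal I}$ is Borel reducible to isomorphism on $\Aut(Y)$.
\item[(iv)] $E_{\mathcal I}$ is Borel reducible to the orbit equivalence relation of a Borel action of a Polish group.
\end{enumerate}
\end{theorem}

The centralizer does not help to separate the transformations $T_x$.

\begin{corollary}\label{corcentralizer}
In Theorem \ref{thmmain}, the map $T^k\mapsto T_x^k$ extends to an isomorphism of topological groups between the centralizers of $T$ and $T_x$.
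\end{corollary}

For an analytic P-ideal, $E_{\mathcal I}$ is induced by an action of an abelian Polish group. A short argument shows that this is the only kind of complexity that one could have found.

\begin{proposition}\label{propabelian}
If $T$ has simple spectrum, then isomorphism on the spectral class of $T$ is Borel reducible to the orbit equivalence relation of a continuous action of an abelian Polish group.
\end{proposition}

We do not determine the exact Borel degree of isomorphism for rank-1 transformations. Nor do we address the complexity of conjugacy for general minimal subshifts, which is also raised in \cite{GaoHill}.

\subsection{Earlier constructions}

Spectrally isomorphic, non-isomorphic ergodic transformations go back to Anzai \cite{Anzai}. Fieldsteel's family \cite{Fieldsteel} embeds $E_0$ into isomorphism of rank-1 transformations. The closest predecessor of Theorem \ref{thmmain} is the theorem of Foreman and Weiss quoted above, which is recovered by taking $\mathcal I$ to be the summable ideal. (Their result that the conjugacy action is turbulent is not recovered.)

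Our transformations are limits of conjugated rotations of tori, in the manner of Anosov and Katok \cite{AK}. That tori embed in the centralizer of a generic transformation is due to Stepin and Eremenko \cite{SE}. The coding of an ideal rests on Solecki's description of analytic P-ideals by submeasures \cite{Solecki}. It also uses the old idea of presenting a norm as a quotient of an $\ell^1$ norm, which Gao and Pestov \cite{GaoPestov} applied to abelian Polish groups.

\subsection{Organization and terminology}

Section 2 introduces certain actions of increasing unions of tori, and shows that families of such actions can be turned into families of generic transformations. Section 3 builds the family attached to an ideal, determines its isomorphisms, and deduces the theorems.

A \emph{torus} has positive finite dimension, and $\T=\R/\Z$. Haar measure is always written $\mu$, and $R_\alpha$ is rotation by $\alpha$. A \emph{generator} of a torus is an element whose multiples are dense; the generators form a dense set. We write $|u|$ for the distance from $u$ to $0$ in an invariant metric.

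The measure-preserving maps between two standard probability spaces form a Polish space, in which $L_n\to L$ means that $L_n^{-1}B\to L^{-1}B$ in measure for every measurable $B$. When the target is a compact metric space, this is convergence in measure. Composition is jointly continuous. On invertible transformations of one space we get the weak topology, which is also generated by the functions $S\mapsto\mu(B\cap S^{-1}B')$. From \cite{Halmos} we use that ergodic transformations are dense and that each aperiodic transformation has a dense conjugacy class. For the genericity of rank-1, see \cite{FRW}.

A \emph{submeasure} is a monotone, subadditive function $\nu:\mathcal P(\N)\to[0,1]$ with $\nu(\emptyset)=0$ and $\nu(x)=\sup_n\nu(x\cap[1,n])$. We put
$$\Exh(\nu)=\{x : \lim_n\nu(x\setminus[1,n])=0\}.$$
We use two theorems of Solecki \cite{Solecki}. The analytic P-ideals are exactly the ideals $\Exh(\nu)$. If an analytic ideal $\mathcal I$ is not a P-ideal, then $E_1$ (eventual equality of sequences of reals) is Borel reducible to $E_{\mathcal I}$.

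\section{Towers of tori}

\subsection{Overview}

In Section \ref{sectowers} we define a tower and its associated action. The even floors of our towers will carry the information about a set $x\subseteq\N$. The odd floors are left free. In Section \ref{secextension} we show that one free floor is enough to steer a rotation into any nearby open set. In Section \ref{secgeneric} this is used in a Banach--Mazur game, and Theorem \ref{thmmain} is thereby reduced to a statement about towers.

\subsection{Towers and their actions}\label{sectowers}

\begin{definition}
A \emph{tower} consists of tori $V_0,V_1,\ldots$ and Borel maps $\varphi_n:V_n\to G_{n-1}$ for $n\geq1$, where $G_n=V_0\times\cdots\times V_n$.
\end{definition}

We regard each $V_n$ and $G_n$ as a subgroup of $G=\bigoplus_nV_n$. Let $X=\prod_nV_n$, with Haar measure, and define $\pi_n:X\to G_n$ by
$$\pi_n(v)=\sum_{k=0}^nv_k+\sum_{k=1}^n\varphi_k(v_k).$$
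The map $v\mapsto(\pi_n(v),v_{n+1},v_{n+2},\ldots)$ is a triangular change of coordinates, so it is a measure-preserving Borel bijection of $X$. For $g\in G_n$, let $A_g\in\Aut(X)$ be the transformation that adds $g$ to $\pi_n(v)$ and fixes $v_{n+1},v_{n+2},\ldots$.

Remarks:
\begin{enumerate}
\item The transformation $A_g$ does not depend on which $n$ with $g\in G_n$ is used. Thus $A$ is an action of $G$. Its restriction to $G_n$ is continuous and depends only on $\varphi_1,\ldots,\varphi_n$.
\item We have $\pi_{n-1}=p_n\circ\pi_n$, where $p_n:G_{n-1}\times V_n\to G_{n-1}$ is given by $p_n(u,w)=u-\varphi_n(w)$. The map $p_n$ preserves measure and commutes with translations by $G_{n-1}$.
\end{enumerate}

\begin{definition}
A \emph{skeleton} consists of tori $V_0,V_2,V_4,\ldots$ and, for $m\geq1$ and $x\subseteq\N$, Borel maps $\varphi^x_{2m}:V_{2m}\to V_{2m-2}$ that depend on $x$ only through whether $m\in x$. A \emph{completion} of the skeleton is a choice of Borel maps $\varphi_{2m+1}:V_{2m+1}\to G_{2m}$, where $V_{2m+1}=\T$. These maps are the same for all $x$.
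\end{definition}

A completed skeleton gives a tower for each $x$, and we write $\pi^x_n$, $p^x_n$ and $A^x$ for the associated objects. The actions $A^x$ and $A^y$ are \emph{isomorphic} if some $\Phi\in\Aut(X)$ satisfies $\Phi A^x_g=A^y_g\Phi$ for every $g\in G$.

\subsection{An extension lemma}\label{secextension}

\begin{lemma}\label{lemextension}
Let $\alpha$ be a generator of a torus $\Gamma$, and let $\varepsilon>0$. There is an open neighborhood $\mathcal N$ of $R_\alpha$ in $\Aut(\Gamma)$ with the following property. For every nonempty open $\mathcal U\subseteq\mathcal N$ there are a Borel map $\rho:\T\to\Gamma$, an element $\delta\in\T$ with $|\delta|<\varepsilon$, and an isomorphism of measure spaces $L:\Gamma\times\T\to\Gamma$ such that:
\begin{enumerate}
\item[(a)] $LR_{(\alpha,\delta)}L^{-1}\in\mathcal U$;
\item[(b)] $\int|L(u,w)-(u-\rho(w))|\,du\,dw<3\varepsilon$;
\item[(c)] $\int|\rho(w+\delta)-\rho(w)|\,dw<\varepsilon$.
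\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N$ and a Borel function $k:\Gamma\to\{1,\ldots,N\}$ with $|c-k(c)\alpha|<\varepsilon$ for all $c\in\Gamma$. Let $\mathcal N$ be the set of $S$ such that
\begin{equation}\label{eqN}
\sum_{k=1}^N\int|S^ku-u-k\alpha|\,du<\varepsilon.
\end{equation}
Given $\mathcal U$, take an ergodic $S\in\mathcal U$. There is a finite partition $\mathcal Q$ of $\Gamma$ into sets of diameter less than $\varepsilon$ such that $S'\in\mathcal U$ whenever $\mu(B\cap S'^{-1}B')$ is close enough to $\mu(B\cap S^{-1}B')$ for all $B,B'\in\mathcal Q$. Take an orbit $u_i=S^iu_0$ along which the ergodic theorem holds for the sets $B\cap S^{-1}B'$ and for the integrands in \eqref{eqN}.

Let $M$ be large and $\delta=1/M$. For $0\leq i<M$ and $w\in[i/M,(i+1)/M)$, define
$$\rho(w)=i\alpha-u_i,\qquad c(u,w)=u-i\alpha,\qquad q(u,w)=u_{i+k(c(u,w))}.$$
As $M\to\infty$, the integral in (c) tends to $\int|Su-u-\alpha|\,du<\varepsilon$.

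The pair $(c,i)$ is uniformly distributed. When $i<M-1$, the rotation $R_{(\alpha,\delta)}$ fixes $c$ and increases $i$ by one. Hence, as $M\to\infty$,
$$\mu\big(q^{-1}B\cap R_{(\alpha,\delta)}^{-1}q^{-1}B'\big)\to\mu(B\cap S^{-1}B')\qquad(B,B'\in\mathcal Q).$$
In particular $\mu(q^{-1}B)\to\mu(B)$. Both spaces are atomless, so we can choose isomorphisms $L$ with $\mu(L^{-1}B\triangle q^{-1}B)\to0$ for all $B\in\mathcal Q$. Then (a) holds for large $M$, and $\int|L-q|\leq\varepsilon+o(1)$.

Finally, $u-\rho(w)=u_i+c$, so
$$|q(u,w)-(u-\rho(w))|\leq\varepsilon+\sum_{k=1}^N|S^ku_i-u_i-k\alpha|.$$
Averaging over $i$ and using \eqref{eqN} gives (b) for large $M$.
\end{proof}

\subsection{From towers to generic transformations}\label{secgeneric}

\begin{proposition}\label{propgeneric}
Let a skeleton and a comeager set $\mathcal C\subseteq\Aut(Y)$ be given. For a generic $T$ there are a completion of the skeleton and a continuous map $x\mapsto T_x$ into $\mathcal C$, with $T_\emptyset=T$, such that for all $x$ and $y$:
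\begin{enumerate}
\item[(a)] $T_x$ and $T_y$ are isomorphic iff $A^x$ and $A^y$ are isomorphic;
\item[(b)] if the Koopman representations of $A^x$ and $A^y$ are unitarily equivalent, then $T_x$ and $T_y$ are spectrally isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix decreasing dense open sets $\mathcal C_n$ whose intersection is contained in $\mathcal C$, and a metric $d$ for $\Aut(X)$. Fix increasing finite families $\mathcal E_n$ of subsets of $X$ whose union is dense in the measure algebra, such that the members of $\mathcal E_n$ depend only on $v_0,\ldots,v_n$.

After step $n$ of the construction we will have the maps $\varphi_k$ for odd $k\leq n$, a generator $\alpha_n$ of $G_n$, and isomorphisms of measure spaces $L^x_n:G_n\to Y$. These determine triples
$$(S^x_n,\;T^x_n,\;\Theta^x_n)=\big(A^x_{\alpha_n},\;L^x_nR_{\alpha_n}(L^x_n)^{-1},\;L^x_n\circ\pi^x_n\big),$$
which satisfy $\Theta^x_nS^x_n=T^x_n\Theta^x_n$. Everything chosen at step $n$ will depend on $x$ only through $x\cap[1,n]$, so each step involves finitely many cases.

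\emph{Neighborhoods.} At step $n$, choose $N_n$ so that for each $g\in G_n$ there is $k_n(g)\in[1,N_n]$ with $d\big((S^x_n)^{k_n(g)},A^x_g\big)<2^{-n}$ for all $x$. Then choose an open neighborhood $\mathcal O^x_n$ of the $n$th triple, of diameter less than $2^{-n}$ in a fixed complete metric, with closure inside $\mathcal O^x_{n-1}$ if $n>0$. Take it so small that each $(S,T,\Theta)\in\mathcal O^x_n$ satisfies:
\begin{enumerate}
\item $d(S^k,(S^x_n)^k)<2^{-n}$ for $1\leq k\leq N_n$;
\item for each $E\in\mathcal E_n$ there is $B\subseteq Y$ with $\mu(E\triangle\Theta^{-1}B)<2^{-n}$;
\item $T\in\mathcal C_n$, if $n$ is odd.
\end{enumerate}
These are open conditions, and the $n$th triple satisfies (1) and (2). So we must show that the next triple can always be placed in $\mathcal O^x_n$, and that it can be made to satisfy (3).

\emph{From odd $n$ to $n+1$.} Choose isomorphisms $L^x:G_{n+1}\to G_n$ close to $p^x_{n+1}$. This is possible because an isomorphism can be chosen to agree with $p^x_{n+1}$ on the preimages of any finite partition. Put $L^x_{n+1}=L^x_nL^x$, and provisionally let $\alpha_{n+1}=(\alpha_n,0)$. The first member of the triple does not change. By Remark (2) of Section \ref{sectowers}, the other two change as little as we like. Now move $\alpha_{n+1}$ slightly, so that it becomes a generator.

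\emph{From even $n$ to $n+1$.} Apply Lemma \ref{lemextension} to $\alpha_n\in G_n$, with a small $\varepsilon$. Given a nonempty open $\mathcal U\subseteq\mathcal N$, first shrink it by intersecting with the finitely many dense open sets $(L^x_n)^{-1}\mathcal C_{n+1}L^x_n$. Then take $\rho,\delta,L$ from the lemma. Put $\varphi_{n+1}=\rho$ and $L^x_{n+1}=L^x_nL$, and provisionally let $\alpha_{n+1}=(\alpha_n,\delta)$. In the coordinates $(u,w)=(\pi^x_n(v),v_{n+1})$, the transformation $S^x_{n+1}$ is
$$(u,w)\mapsto(u+\alpha_n+\rho(w)-\rho(w+\delta),\;w+\delta).$$
By part (c) of the lemma it is close to $S^x_n$. By part (b), $\Theta^x_{n+1}$ is close to $\Theta^x_n$. By part (a), $T^x_{n+1}\in L^x_n\,\mathcal U\,(L^x_n)^{-1}\subseteq\mathcal C_{n+1}$. So if $\varepsilon$ and $\mathcal N$ were taken small enough, the new triple lies in $\mathcal O^x_n$ whichever $\mathcal U$ is given. Again we move $\alpha_{n+1}$ slightly to a generator.

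\emph{The limit.} The triples converge, uniformly in $x$, to triples $(S_x,T_x,\Theta_x)$ lying in every $\mathcal O^x_n$. Thus $x\mapsto T_x$ is continuous, $T_x\in\mathcal C$ by (3), and $\Theta_xS_x=T_x\Theta_x$. By (2) the map $\Theta_x$ is an isomorphism of measure spaces, so $T_x$ is isomorphic to $S_x$. Using (1), we have for all $x$ and all $g\in G$
$$S_x=\lim_nA^x_{\alpha_n}\qquad\text{and}\qquad A^x_g=\lim_nS_x^{\,k_n(g)}.$$
Neither $\alpha_n$ nor $k_n(g)$ depends on $x$. So a transformation, or a unitary operator, intertwines $S_x$ with $S_y$ iff it intertwines $A^x$ with $A^y$. This gives (a) and (b).

\emph{Genericity of $T_\emptyset$.} It is enough to give the second player a winning strategy in the Banach--Mazur game for the set of transformations that arise as $T_\emptyset$ (see \cite[8.33]{Kechris}). She begins by choosing a generator $\alpha_0$ and an isomorphism $L_0=L^x_0$ such that $T^\emptyset_0$ lies in her opponent's first move. This is possible since $R_{\alpha_0}$ is aperiodic.

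After each even step $n$, having chosen $\varepsilon$ and $\mathcal N$, she plays a neighborhood of $T^\emptyset_n$ of diameter less than $2^{-n}$, contained in $L^\emptyset_n\mathcal N(L^\emptyset_n)^{-1}$ and in the preceding move. If the reply is $\mathcal W$, she carries out step $n+1$ with $\mathcal U=(L^\emptyset_n)^{-1}\mathcal WL^\emptyset_n$. She takes $\mathcal O^\emptyset_{n+1}$ so small that the second members of its triples lie in $\mathcal W$, and then carries out step $n+2$. The intersection of all the moves is $\{T_\emptyset\}$.
\end{proof}

\section{Isomorphisms between towers}

The main work of this section is to prove the following.

\begin{theorem}\label{thmskeleton}
For every submeasure $\nu$ there is a skeleton such that, for every completion and all $x,y\subseteq\N$:
\begin{enumerate}
\item[(a)] the Koopman representations of $A^x$ and $A^y$ are unitarily equivalent;
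\item[(b)] if $x\triangle y\in\Exh(\nu)$, then $A^x$ and $A^y$ are isomorphic;
\item[(c)] if $A^x$ and $A^y$ are isomorphic, then $x\triangle y\in\Exh(\nu)$.
\end{enumerate}
\end{theorem}

The idea is as follows. An isomorphism has to correct a discrepancy at each floor $2m$ with $m\in x\triangle y$, and each correction disturbs the floors below. The corrections will be sums of \emph{tokens}. One token can correct all the discrepancies in a finite set $F$, and the probability that its disturbance reaches the bottom floor is at least $\nu(F)$. An isomorphism exists when $x\triangle y$ can be covered by tokens whose probabilities are summable.

Until Section \ref{seccomplexity}, the submeasure $\nu$ is fixed, and vector spaces and linear maps are over $\mathbb F_2$.

\subsection{Tokens and the skeleton}

\subsubsection{Tokens}

\begin{definition}
Let $m\geq0$. A \emph{token of level $m$} is a triple $\beta=(j,F,i)$ with
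$$0\leq j\leq m,\qquad F\subseteq\{j+1,\ldots,m\},\qquad\nu(F)\leq2^{-j},\qquad1\leq i\leq4^{m+3}.$$
Its \emph{type} is $(j,F)$ and its \emph{weight} is $w(\beta)=2^{-j}$. Tokens of different levels are regarded as distinct. The vector space with the tokens of level $m$ as a basis is denoted by $B_m$.
\end{definition}

For $k\geq0$, let $\partial_k$ be the linear functional, defined on every $B_m$, with $\partial_k(j,F,i)=1$ iff $k\in F$. For $m\geq1$, let $s:B_m\to B_{m-1}$ be the linear map with
$$s(j,F,i)=\begin{cases}(j,F\setminus\{m\},1)&\text{if }F\setminus\{m\}\neq\emptyset,\\0&\text{otherwise.}\end{cases}$$
We also let $s=0$ on $B_0$.

For $m\geq1$ we define a random linear map $e:B_m\to B_{m-1}$, by choosing the images of the tokens independently. In both cases below, $i'$ is uniform in $[1,4^{m+2}]$.
\begin{enumerate}
\item[(a)] If $j<m$, then $(j,F,i)$ is sent to $(j,F\setminus\{m\},i')$.
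\item[(b)] The token $(m,\emptyset,i)$ is sent to $(0,\emptyset,i')$ with probability $2^{-m}$, and otherwise to $0$.
\end{enumerate}
Checking on tokens, we see that every value of $e$ satisfies
\begin{equation}\label{eqes}
\partial_{m-1}\circ(e+s)=0\qquad\text{and}\qquad s\circ(e+s)=0.
\end{equation}

\subsubsection{Addresses}

We next enlarge $B_m$ by an auxiliary summand, which will keep the spectrum independent of $x$. Let $U_0=\Lambda_0=B_0$ and $\Omega_0=0$. Suppose $m\geq1$ and $\Lambda_{m-1}$ has been defined. Choose a finite field $K_m$ of characteristic $2$, large enough that there exist:
\begin{enumerate}
\item a linear surjection $\gamma_m:K_m\to\Lambda_{m-1}$;
\item linear maps $e_\zeta:B_m\to B_{m-1}$, for $\zeta\in K_m$, such that $e_\zeta$ has the law of $e$ when $\zeta$ is uniform.
\end{enumerate}
The second requirement can be met because all the probabilities are dyadic. Put
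$$U_m=B_m\oplus K_m^3,\qquad\Lambda_m=\{(b,h)\in U_m:\partial_mb=0\},\qquad\Omega_m=K_m^3.$$
We call $h$ the \emph{auxiliary part} of $(b,h)$, and we call elements of $\Omega_m$ \emph{addresses}. For an address $\omega=(\omega^1,\omega^2,\omega^3)$, write $e_\omega$ for $e_\zeta$ with $\zeta=\omega^3+\omega^1\omega^2$. Define a linear map $f_\omega:U_m\to\Lambda_{m-1}$ by
$$f_\omega(b,h)=(e_\omega+s)b+\gamma_m(h^1\omega^1+h^2\omega^2+h^3\omega^3).$$
Its values lie in $\Lambda_{m-1}$ by \eqref{eqes}.

\begin{lemma}\label{lemhash}
Let $m\geq1$.
\begin{enumerate}
\item[(a)] If $\omega\neq\omega'$ in $\Omega_m$, then $f_\omega+f_{\omega'}$ maps $\Lambda_m$ onto $\Lambda_{m-1}$.
\item[(b)] If $u\in U_m$ has nonzero auxiliary part and $\psi$ is a nonzero functional on $\Lambda_{m-1}$, then $|\E(-1)^{\psi(f_\omega u)}|\leq\frac12$, where $\omega$ is uniform in $\Omega_m$.
\end{enumerate}
\end{lemma}

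\begin{proof}
Proof of (a): The vectors $(0,h)$ belong to $\Lambda_m$, and their images already exhaust $\Lambda_{m-1}$.

Proof of (b): The variables $\omega^1,\omega^2,\zeta$ are independent and uniform. Fix $\zeta$. Then $e_\omega$ is fixed, and the argument of $\gamma_m$ is
$$h^1\omega^1+(h^2+h^3\omega^1)\omega^2+h^3\zeta.$$
If $h^3=0$, this is uniform in $K_m$. If $h^3\neq0$, it is uniform for each fixed value of $\omega^1$ but one. So the expectation has modulus at most $1/|K_m|$.
\end{proof}

\subsubsection{Definition of the skeleton}

Let $V_{2m}=(\R/2\Z)^{d_m}$, where $d_m=\dim(\Lambda_m\oplus\Omega_m)$. Using bases of $\Lambda_m$ and $\Omega_m$, identify $\Lambda_m\oplus\Omega_m$ with the subgroup $\{0,1\}^{d_m}$ of $V_{2m}$. Each $v\in V_{2m}$ is the sum of an integer part $\lfloor v\rfloor\in\Lambda_m\oplus\Omega_m$ and a fractional part in $[0,1)^{d_m}$. The two parts are independent under Haar measure. Also $\lfloor v+t\rfloor=\lfloor v\rfloor+t$ for $t\in\Lambda_m\oplus\Omega_m$.

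Let $\theta^x_m\in B_m$ be the token $(0,\{m\},1)$ if $m\in x$, and $0$ otherwise. The skeleton is defined by
$$\varphi^x_{2m}(v)=f_\omega(\lambda+\theta^x_m)\in\Lambda_{m-1}\subseteq V_{2m-2},\qquad\text{where }(\lambda,\omega)=\lfloor v\rfloor.$$

Until Section \ref{seccomplexity}, fix a completion and sets $x,y\subseteq\N$. Put $z=x\triangle y$ and $\theta_m=\theta^x_m+\theta^y_m$, so that $\partial_m\theta_m=1$ iff $m\in z$. For $v\in X$ we write $(\lambda_m,\omega_m)=\lfloor v_{2m}\rfloor$. These are independent, uniformly distributed random variables.

\subsection{Proof of Theorem \ref{thmskeleton}(a)}

Define isometries $J^x_n:L^2(G_{n-1})\to L^2(G_n)$ by composition with $p^x_n$. For a character $\chi$ of $G_{n-1}$ we have $J^x_n\chi=\chi\otimes H^x$, where $H^x(v)=\chi(-\varphi^x_n(v))$ for $v\in V_n$.

We claim that the Fourier coefficients of $H^x$ and $H^y$ have the same moduli. If $n$ is odd then $H^x=H^y$. Let $n=2m$, and write the restriction of $\chi$ to $\Lambda_{m-1}$ as $(-1)^\psi$. If $\psi=0$ then $H^x=H^y=1$. Otherwise
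$$H^x=\sum_{\omega\in\Omega_m}(-1)^{\psi(f_\omega\theta^x_m)}H_\omega,$$
where $H_\omega(v)=(-1)^{\psi(f_\omega\lambda)}$ if $\lfloor v\rfloor=(\lambda,\omega)$, and $H_\omega(v)=0$ if $v$ has a different address. Translation by $t\in\Lambda_m$ multiplies $H_\omega$ by $(-1)^{\psi(f_\omega t)}$. By Lemma \ref{lemhash}(a), distinct addresses give distinct characters of $\Lambda_m$. So the functions $H_\omega$ have disjoint Fourier supports, and the claim follows.

We can now choose unitaries $W_n$ of $L^2(G_n)$, diagonal in the basis of characters, such that $W_0=1$ and $W_nJ^x_n=J^y_nW_{n-1}$. Indeed, if $W_{n-1}$ multiplies $\chi$ by $c$, let $W_n$ multiply $\chi\otimes\chi'$ by $c\,\widehat{H^y}(\chi')/\widehat{H^x}(\chi')$, reading $0/0$ as $1$.

The maps $k\circ\pi^x_n\mapsto(W_nk)\circ\pi^y_n$, for $k\in L^2(G_n)$, are therefore consistent as $n$ varies. They define a unitary of $L^2(X)$. It intertwines the two representations, because $W_n$ commutes with the translations of $G_n$. \qed

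\subsection{Proof of Theorem \ref{thmskeleton}(b)}

Suppose $z\in\Exh(\nu)$. Choose $0=n_0<n_1<\cdots$ with $\nu(z\setminus[1,n_j])\leq2^{-j}$, and let $F_j=z\cap(n_j,n_{j+1}]$. Since $n_j\geq j$, the triple $(j,F_j,1)$ is a token of level $n_{j+1}$. Define random vectors $d_{j,m}\in B_m$ by
$$d_{j,m}=\begin{cases}0&\text{if }m>n_{j+1},\\(j,F_j,1)&\text{if }m=n_{j+1},\\e_{\omega_{m+1}}(d_{j,m+1})&\text{if }m<n_{j+1}.\end{cases}$$
For $j\leq m\leq n_{j+1}$, the vector $d_{j,m}$ is a token of type $(j,F_j\cap[1,m])$. For $m<j$, it is a token of type $(0,\emptyset)$ with probability $2^{-j}$, and is $0$ otherwise. By the Borel--Cantelli lemma, the sum $u_m=\sum_jd_{j,m}$ almost surely has finitely many nonzero terms. It has the following properties.
\begin{enumerate}
\item $u_m$ depends only on $\omega_{m+1},\omega_{m+2},\ldots$.
\item $\partial_mu_m=1$ iff $m\in z$. Hence $b_m=u_m+\theta_m$ belongs to $\Lambda_m$.
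\item Both $su_m$ and $u_{m-1}+e_{\omega_m}u_m$ are constant. Hence $b_{m-1}+f_{\omega_m}u_m$ is constant.
\end{enumerate}

Let $\Phi:X\to X$ add $b_m$ to $v_{2m}$ for every $m$, and leave the odd coordinates alone. It fixes the coordinates that carry the addresses, and translates the rest by an amount depending only on the addresses. So $\Phi\in\Aut(X)$. Moreover,
$$\varphi^y_{2m}(v_{2m}+b_m)-\varphi^x_{2m}(v_{2m})=f_{\omega_m}u_m.$$
By (3), it follows that $\pi^y_{2m}(\Phi v)-\pi^x_{2m}(v)$ is the sum of $b_m$ and a constant. By (1), this difference depends only on the coordinates of $v$ above $2m$. The same is true of the coordinates of $\Phi v$ above $2m$. Therefore $\Phi A^x_g=A^y_g\Phi$ for all $g\in G_{2m}$ and all $m$. \qed

\subsection{Proof of Theorem \ref{thmskeleton}(c)}

\subsubsection{The setup}

Let $\Phi$ be an isomorphism from $A^x$ to $A^y$. We first extract from $\Phi$ a system of equations in finite vector spaces.

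\begin{lemma}\label{lemequations}
There are constants $a_m\in\Lambda_m$ and $\eta_m\in\Omega_m$, and $\Lambda_m$-valued measurable functions $b_m$ of $(\lambda_k,\omega_k)_{k>m}$, such that almost surely, for all $m\geq1$,
\begin{equation}\label{eqmain}
b_{m-1}=a_{m-1}+f_{\omega_m+\eta_m}(b_m+\theta_m)+(f_{\omega_m+\eta_m}+f_{\omega_m})(\lambda_m+\theta^x_m).
\end{equation}
\end{lemma}

\begin{proof}
The function $g_n=\pi^y_n\circ\Phi-\pi^x_n$ is invariant under $A^x_g$ for every $g\in G_n$. So it agrees almost everywhere with a function of the coordinates above $n$. Put
$$\tau_n=(\Phi v)_n-v_n\in V_n,\qquad D_n=\varphi^y_n(v_n+\tau_n)-\varphi^x_n(v_n)\in G_{n-1}.$$
Then
\begin{equation}\label{eqg}
g_n=\sum_{k=0}^n\tau_k+\sum_{k=1}^nD_k.
\end{equation}
In particular $\tau_n$, being the $V_n$-component of $g_n$, depends only on the coordinates above $n$. Recall also that $D_{2m+2}\in\Lambda_m$.

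Fix $n$, and call a function \emph{$n$-good} if it depends only on the odd coordinates and the coordinates above $n$. Let $i\leq n$ be odd. The $V_i$-component of \eqref{eqg} expresses $\tau_i$ through $g_n$ and the $D_k$ with $k$ odd and $i<k\leq n$. By downward induction, $\tau_i$ and $D_i$ are $n$-good for all odd $i\leq n$. The $V_{2m}$-component of \eqref{eqg} now shows that $\tau_{2m}+D_{2m+2}$ is $n$-good whenever $2m+2\leq n$. Since $n$ is arbitrary, Kolmogorov's zero-one law and Fubini's theorem imply that
$$c_m=\tau_{2m}+D_{2m+2}$$
depends only on the odd coordinates.

Fix values of the odd coordinates, and values $r_m$ of the fractional parts of the $v_{2m}$, for which all these identities hold almost surely in the remaining variables $(\lambda_m,\omega_m)$. Each $c_m$ is now constant. Put $(a_m,\eta_m)=\lfloor r_m+c_m\rfloor$ and $b_m=a_m+D_{2m+2}$. Since $D_{2m+2}=c_m-\tau_{2m}$, the function $b_m$ depends only on $(\lambda_k,\omega_k)_{k>m}$. We have $\lfloor v_{2m}+\tau_{2m}\rfloor=(\lambda_m+b_m,\omega_m+\eta_m)$, and so
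$$D_{2m}=f_{\omega_m+\eta_m}(\lambda_m+b_m+\theta^y_m)+f_{\omega_m}(\lambda_m+\theta^x_m).$$
This is \eqref{eqmain}.
\end{proof}

Let $u_m=b_m+\theta_m$, and let $\FF_n$ be the $\sigma$-algebra generated by $(\lambda_k,\omega_k)_{k\leq n}$. Fix a functional $\xi_0=\psi_0$ on $B_0$ that takes the value $1$ on exactly half of the tokens. For $m\geq1$ define $\FF_m$-measurable random functionals
$$\xi_m=\xi_{m-1}\circ e_{\omega_m+\eta_m}\ \text{ on }B_m,\qquad\psi_m=\psi_{m-1}\circ f_{\omega_m+\eta_m}\ \text{ on }U_m.$$
The second identity in \eqref{eqes} gives, by induction,
\begin{equation}\label{eqpsi}
\psi_m=\xi_m+\xi_{m-1}\circ s\qquad\text{on }B_m.
\end{equation}

\subsubsection{What we need}

By \eqref{eqmain}, the difference between $\psi_0(b_0)$ and $\psi_n(b_n)$ is $\FF_n$-measurable. The martingale convergence theorem, applied to $(-1)^{\psi_0(b_0)}$, therefore gives
\begin{equation}\label{eqkappa}
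\kappa_n:=\E\,\Big|\E\big[(-1)^{\psi_n(b_n)}\,\big|\,\FF_n\big]\Big|\longrightarrow1.
\end{equation}
We will prove that, for all large $n$,
\begin{equation}\label{eqgoal}
\kappa_n\leq\tfrac12+\tfrac12\exp\big(-\nu(z\setminus[1,n])\big).
\end{equation}
Together these show that $z\in\Exh(\nu)$.

\subsubsection{First steps}

For a token $\beta$ of level $m\geq1$, let $Q(\beta)=\Prob(\xi_m(\beta)=1\mid\FF_{m-1})$. Conditionally on $\FF_{m-1}$, the values of $\xi_m$ on the tokens of level $m$ are independent.

\begin{lemma}\label{lemfreq}
Both of the following hold.
\begin{enumerate}
\item[(a)] For each token $\beta$ of positive level, $\E|2Q(\beta)-w(\beta)|\leq w(\beta)/2$.
\item[(b)] For each $n$, the restriction of $\psi_n$ to $\Lambda_n$ is nonzero with probability at least $\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_m(j,F)$ be the proportion of the tokens of level $m$ and type $(j,F)$ on which $\xi_m$ equals $1$. If $\beta$ is such a token and $m\geq1$, then
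$$Q(\beta)=\begin{cases}P_{m-1}(j,F\setminus\{m\})&\text{if }j<m,\\2^{-m}P_{m-1}(0,\emptyset)&\text{if }j=m.\end{cases}$$
Given $\FF_{m-1}$, the number $P_m(j,F)$ is an average of $4^{m+3}$ independent bits with mean $Q(\beta)$. Hence $\E|P_m(j,F)-Q(\beta)|\leq2^{-m-4}$.

Since $P_0(0,\emptyset)=\frac12$, summing these errors gives $\E|P_m(0,F)-\frac12|\leq\frac1{16}$ for all $m$ and $F$. This proves (a) when $j=0$. When $j\geq1$, we follow the type down to level $j$ and obtain
$$\E|Q(\beta)-2^{-j-1}|\leq\frac{2^{-j}}{16}+\sum_{k\geq j}2^{-k-4}\leq2^{-j-2},$$
which is (a).

The tokens of level $n$ and type $(0,\emptyset)$ lie in $\Lambda_n$, and $\psi_n$ agrees with $\xi_n$ on them by \eqref{eqpsi}. By Markov's inequality, $P_n(0,\emptyset)=0$ with probability at most $\frac18$. This proves (b).
\end{proof}

\begin{lemma}\label{lemclean}
For all large $m$ we have $\eta_m=0$, $a_m\in B_m$, and almost surely $u_m\in B_m$.
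\end{lemma}

\begin{proof}
Suppose $\eta_{n+1}\neq0$. By \eqref{eqmain} and Lemma \ref{lemhash}(a), if all variables except $\lambda_{n+1}$ are fixed, then $b_n$ is uniform in $\Lambda_n$. Lemma \ref{lemfreq}(b) then gives $\kappa_n\leq\frac12$. By \eqref{eqkappa} this happens only finitely often. So for large $n$,
\begin{equation}\label{eqsimple}
b_n=a_n+f_{\omega_{n+1}}u_{n+1}.
\end{equation}

Let $h_m$ be the auxiliary part of $u_m$, and let $q_m=\Prob(h_m\neq0)$. The $\sigma$-algebra $\FF_n$, the address $\omega_{n+1}$ and the vector $u_{n+1}$ are independent. Hence \eqref{eqsimple}, Lemma \ref{lemhash}(b) and Lemma \ref{lemfreq}(b) give $\kappa_n\leq1-q_{n+1}/4$. Thus $q_m\to0$.

Let $m$ be large. By \eqref{eqsimple}, on the event $h_{m+1}=0$ the vector $h_m$ equals the auxiliary part of $a_m$. Since $q_m+q_{m+1}<1$, that auxiliary part is $0$. It follows that $q_m\leq q_{m+1}$. A nonnegative sequence that is eventually nondecreasing and tends to $0$ is eventually $0$.
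\end{proof}

\subsubsection{The key proposition}

\begin{proposition}\label{propkey}
Let $\beta_1,\ldots,\beta_N$ be distinct tokens with levels $n<m_1\leq\cdots\leq m_N$. Then
$$\E\,\Big|\E\Big[\prod_{k=1}^N(-1)^{\xi_{m_k}(\beta_k)}\,\Big|\,\FF_n\Big]\Big|\leq\frac12+\frac12\exp\Big(-\sum_{k=1}^Nw(\beta_k)\Big).$$
\end{proposition}

\begin{proof}
Let $Z_k$ be the product of the first $k$ factors, and let $\sigma_k=\E\big|\E[Z_k\mid\FF_n]\big|$. Given $\FF_{m_k-1}$ and the values of $\xi_{m_k}$ on the other tokens of level $m_k$, the product $Z_{k-1}$ is determined, and the $k$th factor has mean $1-2Q(\beta_k)$. Therefore
$$\E[Z_k\mid\FF_n]=(1-w(\beta_k))\,\E[Z_{k-1}\mid\FF_n]+\E\big[Z_{k-1}\,(w(\beta_k)-2Q(\beta_k))\,\big|\,\FF_n\big].$$
By Lemma \ref{lemfreq}(a), $\sigma_k\leq(1-w(\beta_k))\sigma_{k-1}+w(\beta_k)/2$. Equivalently,
$$\sigma_k-\tfrac12\leq(1-w(\beta_k))\,(\sigma_{k-1}-\tfrac12).$$
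Since $\sigma_0=1$, we get $\sigma_N-\frac12\leq\frac12\prod_k(1-w(\beta_k))$, and the proposition follows.
\end{proof}

\subsubsection{End of the proof}

Let $n$ be so large that Lemma \ref{lemclean} applies to all $m\geq n$, and let $M>n$. For $n<m<M$ put $t_m=a_m+\theta_m\in B_m$. The vector $u_M$ is independent of $\FF_M$. We condition on its value, call that value $t_M$, and put $t_{M+1}=0$. For $n<m\leq M$ we then have $\partial_mt_m=1$ iff $m\in z$.

Iterating \eqref{eqsimple} and then using \eqref{eqpsi}, we find
\begin{align*}
\psi_n(b_n)&=\psi_n(a_n)+\sum_{m=n+1}^M\psi_m(t_m)\\
&=\psi_n(a_n)+\xi_n(st_{n+1})+\sum_{m=n+1}^M\xi_m(t_m+st_{m+1}).
\end{align*}
The first two terms are $\FF_n$-measurable. Let $\beta_1,\ldots,\beta_N$ list, in order of level, the tokens that occur in the vectors $t_m+st_{m+1}$ for $n<m\leq M$.

We claim that the sets $F$ of these tokens cover $z\cap(n,M]$. Let $k\in z\cap(n,M]$. For $m\geq k$ we have $\partial_k(st_{m+1})=\partial_kt_{m+1}$, and so
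$$\sum_{m=k}^M\partial_k(t_m+st_{m+1})=\partial_kt_k=1.$$
Hence one of the listed tokens has $k\in F$, as claimed.

Each token satisfies $\nu(F)\leq w(\beta)$, so the total weight of the list is at least $\nu(z\cap(n,M])$. Applying Proposition \ref{propkey} and averaging over the value of $u_M$, we get
$$\kappa_n\leq\tfrac12+\tfrac12\exp\big(-\nu(z\cap(n,M])\big).$$
Letting $M\to\infty$ gives \eqref{eqgoal}. Theorem \ref{thmskeleton} is proved. \qed

\subsection{The complexity of the isomorphism relation on a spectral class}\label{seccomplexity}

\subsubsection{The lower bound}

In order that one comeager set of transformations serve for all ideals, we need a universal analytic P-ideal. Such ideals are known (see \cite{HM}), and we include a short construction.

\begin{lemma}\label{lemuniversal}
There is a submeasure $\nu_*$ such that for every analytic P-ideal $\mathcal I$ there is an injection $\iota:\N\to\N$ with $x\in\mathcal I$ iff $\iota(x)\in\Exh(\nu_*)$.
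\end{lemma}

\begin{proof}
Let $\mathcal T$ be the countable set of all rational-valued submeasures $t$ on the finite sets $[1,n]$, for $n\geq1$. Write $n(t)=n$, and write $t|k$ for the restriction of $t$ to the subsets of $[1,k]$. We identify $\mathcal T$ with $\N$, and for $B\subseteq\mathcal T$ define
$$\nu_*(B)=\sup_{t\in\mathcal T}\ t\big(\{k\leq n(t):t|k\in B\}\big).$$
This is a submeasure.

Let $\mathcal I=\Exh(\nu)$. For finite $F$, let $\nu'(F)$ be the least total weight of a family of tokens for $\nu$ whose sets cover $F$. Extend $\nu'$ to infinite sets by taking suprema. Then $\nu'$ is a submeasure, it is rational on finite sets, and $\nu\leq\nu'$. Also $\nu'(F)\leq2^{-j}$ whenever $\nu(F)\leq2^{-j}$ and $\min F>j$. So $\Exh(\nu')=\mathcal I$. The injection $\iota(k)=\nu'|k$ satisfies $\nu_*(\iota(x))=\nu'(x)$ for all $x$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
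We may assume that every member of $\mathcal C$ is rank-1. Apply Proposition \ref{propgeneric} to the skeleton that Theorem \ref{thmskeleton} gives for $\nu_*$. For a generic $T$ we obtain a family $(T_x)$ with the required properties for the ideal $\Exh(\nu_*)$. For any other analytic P-ideal, use the family $(T_{\iota(x)})$, with $\iota$ as in Lemma \ref{lemuniversal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmideals}]
Theorem \ref{thmmain} shows that (i) implies (ii), and (ii) clearly implies (iii). Isomorphism is the orbit equivalence relation of the conjugacy action of $\Aut(Y)$, so (iii) implies (iv). If (i) fails, then $E_1$ is Borel reducible to $E_{\mathcal I}$ by Solecki's theorem. Kechris and Louveau \cite{KL} proved that $E_1$ is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group. So (iv) fails.
\end{proof}

\subsubsection{Centralizers and the upper bound}

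Identify each transformation with its Koopman operator. Then $\Aut(Y)$ is a closed subgroup of the unitary group $\mathbf U$ of $L^2(Y)$, with the strong operator topology.

\begin{proof}[Proof of Corollary \ref{corcentralizer}]
By King's theorem \cite{King}, the centralizer of a rank-1 transformation is the closure of its powers in $\Aut(Y)$. This is also the closure in $\mathbf U$. A unitary that conjugates $T$ to $T_x$ therefore conjugates one centralizer onto the other.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propabelian}]
Let $\mathbf Z$ be the closed group of unitaries that commute with $T$. It is abelian because the spectrum of $T$ is simple. The cosets $\mathbf ZW$ have a Borel transversal, and on it the continuous map $W\mapsto W^{-1}TW$ is injective. Hence the spectral class of $T$ is Borel, and there is a Borel map $S\mapsto W_S$ on it with $W_SSW_S^{-1}=T$ (see \cite[12.17, 15.2]{Kechris}).

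For $R\in\Aut(Y)$, we have $RSR^{-1}=S'$ iff $W_{S'}RW_S^{-1}\in\mathbf Z$. So $S\mapsto W_S\Aut(Y)$ reduces isomorphism to the orbit equivalence relation of the translation action of $\mathbf Z$ on the Polish space $\mathbf U/\Aut(Y)$.
\end{proof}

\end{document}
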